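\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\va}{\bm{\alpha}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vj}{\bm{j}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vl}{\bm{l}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vo}{\bm{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

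\begin{document}
\title{Bounds for the ball discrepancy of Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ball discrepancy of a Kronecker sequence measures how evenly the first $N$ multiples of a vector fill the Euclidean balls in the $d$-dimensional torus. The best known bound for almost every vector is $N^{-2/(d+1)}$ up to logarithms, and it has been an open question whether this exponent is optimal. We show that it is not optimal in any dimension $d\geq 2$. We also prove the bound $N^{-1/2}(\log N)^{3/2+\epsilon}$, whose exponent is within $\frac{1}{2d}$ of the best possible. For the translates of a fixed smooth convex domain in dimension two we obtain the optimal exponent $\frac34$. The main step is a mean value estimate for a family of theta sums that is uniform in the centre of the ball.
\end{abstract}

\tableofcontents

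\section{Introduction}
\label{sec:intro}

Let $d\geq 2$, and consider the ergodic sum
\begin{equation}
  \label{eq:SNdef}
  S_N(\cC,\va,\vx)=\sum_{n=1}^N\sum_{\vm\in\Z^d}\one_\cC(\vx+n\va+\vm)-N\vol\cC ,
\end{equation}
where $\va,\vx\in\T^d=\R^d/\Z^d$ and $\one_\cC$ is the indicator function of a bounded Borel set $\cC\subset\R^d$. It is the error in counting the visits of the Kronecker sequence $(n\va)_{n\geq 1}$ to a translate of $\cC$. We write $\e(z)=\exp(2\pi\mathrm{i}z)$, and $\|z\|$ for the distance from $z\in\R$ to the nearest integer.

If $\cC$ is a box with sides parallel to the axes, then $S_N$ grows at most like a power of $\log N$ for almost every $\va$, and the sharp bound is due to Beck \cite{Beck1994}. Much less is known if $\cC=\cB_r$ is the closed Euclidean ball of radius $r$ about the origin. We call
\begin{equation}
  \label{eq:DNdef}
  D_N(\va)=\frac1N\sup_{0<r\leq\frac12}\ \sup_{\vx\in\T^d}\big|S_N(\cB_r,\va,\vx)\big|
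\end{equation}
the \emph{ball discrepancy}. The Erd\H{o}s--Tur\'an inequality for balls of Holt \cite{Holt1996} and Harman \cite{Harman1998} leads to
\begin{equation}
  \label{eq:known}
  D_N(\va)=O_{\va,\epsilon}\big(N^{-\frac{2}{d+1}}(\log N)^{2+\epsilon}\big)
\end{equation}
for almost every $\va$. Borda and Giannoni \cite[section 2.2]{BordaGiannoni2026} record \eqref{eq:known} as the best known estimate, and note that it is not known whether the exponent $\frac{2}{d+1}$ is optimal. In the other direction, every $\va$ satisfies
\begin{equation}
  \label{eq:lower}
  D_N(\va)\gg N^{-\frac12-\frac{1}{2d}} .
\end{equation}
Bounds of this type hold for arbitrary point sets by work of Schmidt and Beck, see \cite{Schmidt1969,BeckChen1987}. As $d$ grows, the exponent in \eqref{eq:known} tends to zero, while that in \eqref{eq:lower} stays above $\frac12$.

Our first theorem gives an upper bound whose exponent does not depend on the dimension.

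\begin{theorem}
  \label{theorem:main}
  Let $d\geq2$, and let $\psi:[0,\infty)\to[1,\infty)$ be an increasing function with
  \begin{equation}
    \label{eq:psi}
    \sum_{j\geq 1}\psi(j)^{-2}<\infty .
  \end{equation}
  Then for Lebesgue almost every $\va\in\T^d$ and all $N\geq2$ we have
  \begin{equation}
    \label{eq:main}
    D_N(\va)=O_{\va}\big(N^{-\frac12}(\log N)\,\psi(\log N)\big).
  \end{equation}
\end{theorem}

The choice $\psi(t)=(1+t)^{\frac12+\epsilon}$ gives $N^{-\frac12}(\log N)^{\frac32+\epsilon}$. For $d\geq4$ this improves \eqref{eq:known} by a power of $N$, and its exponent differs from that of \eqref{eq:lower} by only $\frac1{2d}$.

The second theorem covers the remaining dimensions $d=2,3$, and applies to explicit vectors. We say that $\va$ is of \emph{Roth type} if, for every $\epsilon>0$,
\begin{equation}
  \label{eq:Roth}
  \|\vk\cdot\va\|\gg_{\va,\epsilon}|\vk|^{-d-\epsilon}\qquad(\vk\in\Z^d\setminus\{\vo\}).
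\end{equation}
Almost every $\va$ is of Roth type. So is every algebraic $\va$ for which $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb{Q}$, by Schmidt's theorem \cite{Schmidt1970}.

\begin{theorem}
  \label{theorem:Roth}
  For every $d\geq2$ there is $\delta>0$ such that every $\va\in\T^d$ of Roth type satisfies
  \begin{equation}
    D_N(\va)=O_{\va}\big(N^{-\frac{2}{d+1}-\delta}\big).
  \end{equation}
\end{theorem}

The exponent in \eqref{eq:known} is therefore not optimal in any dimension $d\geq 2$. By contrast, if the supremum in \eqref{eq:DNdef} is taken over all convex sets, then no point set can beat the exponent $\frac2{d+1}$ \cite{Schmidt1975}.

The third theorem concerns the translates of a single set. By a \emph{smooth convex body} we mean a compact convex set with non-empty interior whose boundary is $C^\infty$ and has positive Gaussian curvature.

\begin{theorem}
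  \label{theorem:translates}
  Fix a smooth convex body $\cC\subset\R^d$, $d\geq2$. Then for almost every $\va\in\T^d$ and every $\epsilon>0$ we have
  \begin{equation}
    \label{eq:translates}
    \sup_{\vx\in\T^d}|S_N(\cC,\va,\vx)|=O_{\cC,\va,\epsilon}\big(N^{\frac{d-1}{d+2}+\epsilon}\big).
  \end{equation}
  For $d=2$ the exponent $\frac14$ is optimal: the left side is $\gg_\cC N^{\frac14}$ for every $\va$ and every $N\geq1$.
\end{theorem}

The exponent corresponding to \eqref{eq:known} in this normalisation is $\frac{d-1}{d+1}$. Dolgopyat and Fayad \cite{DolgopyatFayad2014} proved a limit law for $N^{-\frac{d-1}{2d}}S_N$ when $\va$, $\vx$ and a dilation of an analytic body are all chosen at random. Theorem \ref{theorem:translates} shows that in dimension two the same exponent governs the worst starting point of almost every translation.

We do not determine the exact exponent of $D_N(\va)$, nor that of \eqref{eq:translates} for $d\geq3$. We expect that both are given by the exponent in the limit law, so that \eqref{eq:lower} is sharp up to a factor $N^\epsilon$ for almost every $\va$.

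The bound \eqref{eq:known} comes from estimating each term of a Fourier series separately. To prove theorem \ref{theorem:main} we instead apply Fourier inversion to the value of the quadratic form $|\vx+n\va+\vm|^2$. This removes the radius and produces theta sums in the $d+1$ variables $(n,\vm)$. Their moduli are bounded by a lattice point count in which the centre does not appear. Both steps are familiar from the lattice point problem for ellipsoids, see Bentkus and G\"otze \cite{BentkusGotze1997} and G\"otze \cite{Gotze2004}. We also use the technique of combining bounds that are uniform in the shift with a dyadic resolution of the sharp cut-off, as in the work of Marklof and Welsh \cite{MarklofWelsh2023}; see also \cite{CellarosiMarklof2016}. The bounds in \cite{MarklofWelsh2023} hold for almost every quadratic form, whereas the forms $t|n\va+\vm|^2$ are degenerate and make up a null set. The new ingredient is a mean value estimate on this thin family, proposition \ref{proposition:mean}.

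Section \ref{sec:dyadic} reduces the sums \eqref{eq:SNdef} to smooth ones. In section \ref{sec:theta} we introduce the theta sums and prove the mean value estimate. Section \ref{sec:resonant} contains two estimates for sums over the frequencies $\vk$ with $\|\vk\cdot\va\|$ small, one by van der Corput's method and one by a fourth moment. The three theorems and the lower bounds are proved in section \ref{sec:proofs}.

\section{Ergodic sums and dyadic decompositions}
\label{sec:dyadic}

We identify a compactly supported function $f$ on $\R^d$ with its periodisation on $\T^d$. The Fourier coefficients of the latter are the values $\hat f(\vk)=\int f(\vy)\e(-\vk\cdot\vy)\,\dd\vy$ at $\vk\in\Z^d$, and $\|f\|_p$ denotes its norm on $\T^d$, with $\|f\|_\infty$ the supremum. Implied constants may depend on $d$, $\epsilon$, the body $\cC$ and the fixed cut-off functions. They may also depend on $\va$ in statements about a given $\va$ of Roth type.

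For bounded $f$ we set
\begin{equation}
  S_Nf(\vx)=\sum_{n=1}^N\big(f(\vx+n\va)-\hat f(\vo)\big).
\end{equation}
If $f^-\leq f\leq f^+$, then
\begin{equation}
  \label{eq:sandwich}
  \|S_Nf\|_\infty\leq N\int(f^+-f^-)+\max_\pm\|S_Nf^\pm\|_\infty .
\end{equation}

\subsection{Smoothing in time}

Fix an even function $\chi\in C^\infty(\R)$ with $\one_{[-1,1]}\leq\chi\leq\one_{[-2,2]}$. The letter $L$ always denotes a power of two with $L\geq4$. By Poisson summation,
\begin{equation}
  \chi_L(z):=\chi(L\|z\|)=\frac1L\sum_{n\in\Z}\hat\chi(n/L)\,\e(nz).
\end{equation}
We define the smooth ergodic sum
\begin{equation}
  \label{eq:GLdef}
  G_Lf(\vx)=\sum_{n\in\Z}\hat\chi(n/L)\big(f(\vx+n\va)-\hat f(\vo)\big).
\end{equation}
For smooth $f$ it has the Fourier expansion
\begin{equation}
  \label{eq:GLFourier}
  G_Lf(\vx)=L\sum_{\vk\neq\vo}\hat f(\vk)\,\chi_L(\vk\cdot\va)\,\e(\vk\cdot\vx).
\end{equation}

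\begin{lemma}
  \label{lemma:time}
  For every bounded $f$, every $\va$ and every $N\geq1$ we have
  \begin{equation}
    \|S_Nf\|_\infty\ll\|f\|_\infty+\sum_{L\leq8N}\|G_Lf\|_\infty .
  \end{equation}
\end{lemma}

\begin{proof}
  We may assume that $\hat f(\vo)=0$. For $a(z)=\sum_na_n\e(nz)$ with $\|a\|_A=\sum_n|a_n|<\infty$, put $T_af=\sum_na_nf(\,\cdot+n\va)$. Then $T_{ab}=T_aT_b$ and $\|T_af\|_\infty\leq\|a\|_A\|f\|_\infty$. We have $G_Lf=LT_{\chi_L}f$, and $S_Nf=T_{E_N}f$ with
  \begin{equation}
    \label{eq:EN}
    E_N(z)=\sum_{n=1}^N\e(nz)=\frac{\e(Nz)-1}{1-\e(-z)} .
  \end{equation}

  Let $L_0$ be the power of two in $(4N,8N]$. The function $\chi_L-\chi_{2L}$ is supported in $\frac1{2L}\leq\|z\|\leq\frac2L$, and for $L\geq 8$ we have $\chi_{L/2}=1$ on this set. Hence
  \begin{equation}
    E_N=E_N\chi_{L_0}+(\e(Nz)-1)\Big(b+\sum_{8\leq L<L_0}b_L\chi_{L/2}\Big),
  \end{equation}
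  where
  \begin{equation}
    b=\frac{1-\chi_8}{1-\e(-z)},\qquad b_L=\frac{\chi_L-\chi_{2L}}{1-\e(-z)} .
  \end{equation}
  The function $b$ is smooth, so $\|b\|_A\ll1$. We have $b_L\ll L$ and $b_L''\ll L^3$ on a support of length $O(1/L)$. The Fourier coefficients of $b_L$ are therefore $\ll\min(1,L^2/n^2)$, and $\|b_L\|_A\ll L$. Since $\|E_N\|_A=N\leq L_0$, the lemma follows.
\end{proof}

By \eqref{eq:GLFourier}, only frequencies with $\|\vk\cdot\va\|\ll1/L$ contribute to $G_Lf$. We call these \emph{resonant}, and count them as follows.

\begin{lemma}
  \label{lemma:count}
  Let $\va$ be of Roth type, $Y\geq1$, and let $c>0$ be fixed. Among the $\vk\in\Z^d$ with $\|\vk\cdot\va\|\leq c/L$,
  \begin{enumerate}
  \item at most $O(1+Y^{d+\epsilon}/L)$ lie in any given cube of side $Y$, and
  \item at most $O(Y^{d+\epsilon}/L)$ satisfy $0<|\vk|\leq Y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
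  By \eqref{eq:Roth}, the points $\vk\cdot\va \bmod 1$ with $\vk$ in a cube of side $Y$ are $\gg Y^{-d-\epsilon}$ apart. This gives the first claim. The second follows, since by \eqref{eq:Roth} there are no such $\vk$ unless $L\ll Y^{d+\epsilon}$.
\end{proof}

\subsection{Smoothing in space}
\label{sec:space}

Let $\cC$ be a smooth convex body. After a translation we may assume that the origin is an interior point. The classical estimate $\hat\one_\cC(\bm{\xi})\ll|\bm{\xi}|^{-\frac{d+1}2}$, see \cite{Herz1962}, gives
\begin{equation}
  \label{eq:decay}
  \hat\one_{r\cC}(\vk)\ll r^{\frac{d-1}2}|\vk|^{-\frac{d+1}2}.
\end{equation}
Fix a smooth function $\rho\geq0$ of integral one, supported in $\cC\cap(-\cC)$. Fix also a smooth function $\beta$ supported in $[\frac12,2]$ such that $\sum_K\beta(s/K)=1$ for $s\geq1$, where $K$ always runs over $1,2,4,\dots$. For $0\leq r\leq2$ and $T\geq1$ we define the real trigonometric polynomials
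\begin{equation}
  \label{eq:fK}
  f_{r,T,K}(\vx)=\sum_{\vk\in\Z^d}\beta(|\vk|/K)\,\hat\rho(\vk/T)\,\hat\one_{r\cC}(\vk)\,\e(\vk\cdot\vx).
\end{equation}
They are convolutions of $\one_{r\cC}$ with kernels of bounded $L^1$ norm. Together with \eqref{eq:decay} this shows that
\begin{equation}
  \label{eq:fKnorms}
  \|f_{r,T,K}\|_\infty\ll1,\qquad\|f_{r,T,K}\|_2^2\ll K^{-1}.
\end{equation}
If $\va$ is of Roth type, then \eqref{eq:GLFourier}, \eqref{eq:decay} and lemma \ref{lemma:count} give the trivial bound
\begin{equation}
  \label{eq:trivial}
  \|G_Lf_{r,T,K}\|_\infty\ll(rK)^{\frac{d-1}2}K^\epsilon .
\end{equation}

\begin{lemma}
  \label{lemma:space}
  Let $0<r\leq1$, $1\leq T\leq2N$ and $r^\pm=\max(r\pm T^{-1},0)$. Then
  \begin{equation}
    \|S_N\one_{r\cC}\|_\infty\ll\frac NT+\log2N+\sum_\pm\sum_{K\leq TN^\epsilon}\sum_{L\leq8N}\|G_Lf_{r^\pm,T,K}\|_\infty .
  \end{equation}
\end{lemma}

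\begin{proof}
  Let $f^\pm$ be the convolution of $\one_{r^\pm\cC}$ with $T^d\rho(T\,\cdot\,)$. By convexity $f^-\leq\one_{r\cC}\leq f^+$, and $\int(f^+-f^-)\ll1/T$. We apply \eqref{eq:sandwich} and write $f^\pm-\hat f^\pm(\vo)=\sum_Kf_{r^\pm,T,K}$. The terms with $K>TN^\epsilon$ contribute $O(1)$ by the rapid decay of $\hat\rho$. To the others we apply lemma \ref{lemma:time} and \eqref{eq:fKnorms}.
\end{proof}

\section{Theta sums and their mean values}
\label{sec:theta}

Fix $w\in C^\infty(\R^d)$ with $\one_{\cB_1}\leq w\leq\one_{\cB_2}$, and put $\phi_t(\vy)=w(\vy)\e(t|\vy|^2)$. The theta sums that we need are
\begin{equation}
  \label{eq:thetadef}
  \theta_L(t,\va,\vx)=\sum_{n\in\Z}\sum_{\vm\in\Z^d}\hat\chi(n/L)\,w(\vx+n\va+\vm)\,\e\big(t|\vx+n\va+\vm|^2\big).
\end{equation}
Since $\sum_n\hat\chi(n/L)=L$, we have
\begin{equation}
  \label{eq:Gtheta}
  G_L\phi_t(\vx)=\theta_L(t,\va,\vx)-L\hat\phi_t(\vo).
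\end{equation}

\subsection{A bound uniform in the centre}

We define the height function
\begin{equation}
  \label{eq:Hdef}
  H_L(t,\va)=\sum_{h\in\Z}\Big(1+\frac{|h|}L\Big)^{-2}\sum_{\substack{\vl\in\Z^d\\|h\va+\vl|\leq4}}\ \sum_{\substack{\vk\in\Z^d\\\|\vk\cdot\va\|\leq4/L}}\big(1+|\vk-2t(h\va+\vl)|\big)^{-2d-3}.
\end{equation}

\begin{lemma}
  \label{lemma:uniform}
  For all $t$, $\va$ and $\vx$ we have $|\theta_L(t,\va,\vx)|^2\ll L\,H_L(t,\va)$.
\end{lemma}

\begin{proof}
  We expand the square, and denote the two summation variables by $(n+h,\vm+\vl)$ and $(n,\vm)$. With $\vu=h\va+\vl$ and $\vy=\vx+n\va+\vm$, this gives
  \begin{equation}
    |\theta_L|^2=\sum_{h,\vl}\e(t|\vu|^2)\sum_{n,\vm}V_{h/L}(n/L)\,W_{\vu}(\vy)\,\e(2t\,\vu\cdot\vy),
  \end{equation}
  where $V_s(\tau)=\hat\chi(\tau+s)\hat\chi(\tau)$ and $W_{\vu}(\vy)=w(\vy+\vu)w(\vy)$. By Poisson summation in $\vm$ and then in $n$, the inner sum is
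  \begin{equation}
    L\sum_{\vk\in\Z^d}\e(\vk\cdot\vx)\,\hat W_{\vu}(\vk-2t\vu)\sum_{i\in\Z}\hat V_{h/L}\big(L(i-\vk\cdot\va)\big).
  \end{equation}
  The function $W_{\vu}$ vanishes unless $|\vu|\leq4$, and $\hat W_{\vu}(\bm{\xi})\ll(1+|\bm{\xi}|)^{-2d-3}$ uniformly in $\vu$. The function $\hat V_s$ is supported in $[-4,4]$ and is $\ll(1+|s|)^{-2}$. In particular the sum over $i$ has at most three non-zero terms. Taking absolute values proves the lemma.
\end{proof}

\subsection{The mean value estimate}

In the next proof, the average over $\va$ reduces the resonance condition to a condition on $\vk\cdot(h\va+\vl)$ modulo an integer. The average over $t$ then spreads this quantity out.

\begin{proposition}
  \label{proposition:mean}
  For $U\geq1$ we have
  \begin{equation}
    \label{eq:mean}
    \frac1U\int_U^{2U}\int_{\T^d}H_L(t,\va)\,\dd\va\,\dd t\ll1+LU^{-d}.
  \end{equation}
\end{proposition}

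\begin{proof}
  The terms of \eqref{eq:Hdef} with $h=0$ sum to $O(1)$ for every $t$ and $\va$. Fix $h\neq0$ and $\vk$. Under the map $(\va,\vl)\mapsto\vu=h\va+\vl$ from $[0,1)^d\times\Z^d$ to $\R^d$, each $\vu$ has $|h|^d$ preimages. They are given by $\va\equiv(\vu+\vj)/h \bmod \Z^d$ with $\vj\in(\Z/h\Z)^d$, and the Jacobian is $|h|^d$. The pair $(h,\vk)$ thus contributes $(1+|h|/L)^{-2}I(h,\vk)$ to \eqref{eq:mean}, where
  \begin{equation}
    \label{eq:Ihk}
    I(h,\vk)=\frac1U\int_U^{2U}\int_{|\vu|\leq4}p(\vu)\,\big(1+|\vk-2t\vu|\big)^{-2d-3}\,\dd\vu\,\dd t
  \end{equation}
  and $p(\vu)$ is the proportion of $\vj$ with $\|\vk\cdot(\vu+\vj)/h\|\leq4/L$. Clearly $I(h,\vo)\ll U^{-d}$. It is therefore enough to show that
  \begin{equation}
    \label{eq:Isum}
    \sum_{\vk\neq\vo}I(h,\vk)\ll L^{-1}.
  \end{equation}

  Let $\vk\neq\vo$ and $g=\gcd(k_1,\dots,k_d,h)$, so that $g\leq|\vk|$. The residue $\vk\cdot\vj \bmod h$ takes each of the $|h|/g$ multiples of $g$ equally often. With $\sigma=\vk\cdot\vu$ and $\Delta=4|h|/L$, it follows that
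  \begin{equation}
    \label{eq:pbound}
    p(\vu)\leq\frac g{|h|}\,\nu(\sigma),\qquad\nu(\sigma)=\#\{i\in\Z:|\sigma-gi|\leq\Delta\}.
  \end{equation}
  In the domain of integration we have $1+|\vk|/U\ll1+|\vk-2t\vu|$. We use this to extract a factor $(1+|\vk|/U)^{-d-1}$ from \eqref{eq:Ihk}. We then write $\vu=\sigma\vk/|\vk|^2+\vu^\perp$ with $\vu^\perp$ orthogonal to $\vk$, and integrate over all $\vu^\perp$. The result is
  \begin{equation}
    \label{eq:Ibound}
    I(h,\vk)\ll\Big(1+\frac{|\vk|}U\Big)^{-d-1}\frac{g\,U^{1-d}}{|h|\,|\vk|}\int_\R\nu(\sigma)J(\sigma)\,\dd\sigma,
  \end{equation}
  where
  \begin{equation}
    J(\sigma)=\frac1U\int_U^{2U}\bigg(1+\Big||\vk|-\frac{2t\sigma}{|\vk|}\Big|\bigg)^{-3}\dd t .
  \end{equation}

  Put $Y=|\vk|^2/U$. If $|\sigma|\leq Y/8$, then $2t|\sigma|/|\vk|\leq|\vk|/2$, and so $J(\sigma)\ll|\vk|^{-3}$. If $Y/8\leq|\sigma|\leq Y$, extending the integral to $\R$ gives $J(\sigma)\ll|\vk|/(U|\sigma|)\ll|\vk|^{-1}$. If $|\sigma|\geq Y$, then $2t|\sigma|/|\vk|-|\vk|\geq|\vk||\sigma|/Y$, and so $J(\sigma)\leq(|\vk||\sigma|/Y)^{-3}$. In all cases
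  \begin{equation}
    J(\sigma)\ll|\vk|^{-1}\Phi(\sigma),\qquad\Phi(\sigma)=(1+|\sigma|/Y)^{-2}.
  \end{equation}
  Since $\Phi$ is even and decreasing in $|\sigma|$, we have
  \begin{equation}
    \int_\R\nu(\sigma)\Phi(\sigma)\,\dd\sigma=\int_{-\Delta}^\Delta\sum_{i\in\Z}\Phi(\sigma+gi)\,\dd\sigma\ll\Delta\Big(1+\frac Yg\Big).
  \end{equation}
  Inserting this in \eqref{eq:Ibound} and using $g\leq|\vk|$, we obtain
  \begin{equation}
    I(h,\vk)\ll\frac1L\Big(1+\frac{|\vk|}U\Big)^{-d-1}\Big(\frac{U^{1-d}}{|\vk|}+U^{-d}\Big).
  \end{equation}
  As $d\geq2$, summing over $\vk\neq\vo$ gives \eqref{eq:Isum}.
\end{proof}

We write $M_L(t,\va)=\|G_L\phi_t\|_\infty$, and note that this is an even function of $t$.

\begin{corollary}
  \label{corollary:M}
  For $t\geq0$ we have
  \begin{equation}
    \label{eq:Msmall}
    \int_{\T^d}M_L(t,\va)\,\dd\va\ll(1+t)^{\frac d2},
  \end{equation}
  and for $U\geq L^{\frac1d}$ we have
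  \begin{equation}
    \label{eq:Mlarge}
    \frac1U\int_U^{2U}\int_{\T^d}M_L(t,\va)^2\,\dd\va\,\dd t\ll L .
  \end{equation}
\end{corollary}

\begin{proof}
  For $\vk\neq\vo$ the mean of $\chi_L(\vk\cdot\va)$ is $\hat\chi(0)/L$. By \eqref{eq:GLFourier}, the left side of \eqref{eq:Msmall} is therefore $\ll\sum_{\vk}|\hat\phi_t(\vk)|$. The derivatives of $\phi_t$ of order $s\leq d$ are $\ll(1+t)^s$, so Parseval's identity gives
  \begin{equation}
    \sum_{\vk}\Big(1+\frac{|\vk|}{1+t}\Big)^{2d}|\hat\phi_t(\vk)|^2\ll1 .
  \end{equation}
  Now \eqref{eq:Msmall} follows from the Cauchy--Schwarz inequality.

  By stationary phase $\hat\phi_t(\vo)\ll t^{-\frac d2}$, so $L\hat\phi_t(\vo)\ll L^{\frac12}$ for $t\geq L^{\frac1d}$. Hence \eqref{eq:Mlarge} follows from \eqref{eq:Gtheta}, lemma \ref{lemma:uniform} and proposition \ref{proposition:mean}.
\end{proof}

\section{Sums over resonant frequencies}
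\label{sec:resonant}

In this section we improve on the trivial bound \eqref{eq:trivial} in two ways.

\subsection{Van der Corput's method}

We use the following form of van der Corput's derivative test \cite[theorems 5.11 and 5.13]{Titchmarsh1986}. Let $s\geq3$ and $J=2^{s-1}$, and let $F$ be a smooth real function with $|F^{(s)}|\asymp\mu$ on $[0,H]$, where $H\geq1$. Then for all $H'\leq H$,
\begin{equation}
  \label{eq:vdC}
  \sum_{1\leq j\leq H'}\e(F(j))\ll H\Big(\mu^{\frac1{2J-2}}+H^{-\frac2J}\mu^{-\frac1{2J-2}}\Big).
\end{equation}
We apply it along arithmetic progressions of resonant frequencies.

\begin{proposition}
  \label{proposition:vdC}
  There is $\kappa\in(0,\frac18]$, depending only on $d$, with the following property. Let $\va$ be of Roth type, $L\leq K^{d-\frac14}$ and $K^{-\frac12}\leq|r|\leq2$. Let $a\in C^1(\R^d)$ be supported in $K/2\leq|\vk|\leq2K$ and satisfy $|a|+K|\nabla a|\leq1$. Then, uniformly in $\vx$,
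  \begin{equation}
    \label{eq:resonantsum}
    \sum_{\vk\in\Z^d}a(\vk)\,\chi_L(\vk\cdot\va)\,\e(r|\vk|+\vk\cdot\vx)\ll\frac{K^{d-\kappa}}L .
  \end{equation}
\end{proposition}

\begin{proof}
  We may assume that $K$ is large. Put $H=K^{\frac1{8d+4}}$. By Dirichlet's theorem there is $\vb\in\Z^d$ with
  \begin{equation}
    0<|\vb|\leq KH^{-2},\qquad\|\vb\cdot\va\|\ll H^{2d}K^{-d}\leq\frac1{LH}.
  \end{equation}
  In view of \eqref{eq:Roth}, the ratio $\eta=|\vb|/K$ satisfies $H^{-\frac94}\leq\eta\leq H^{-2}$.

  We replace $\vk$ by $\vk+j\vb$ in \eqref{eq:resonantsum} and average over $1\leq j\leq H$. As a function of $j$, the weight $a(\vk+j\vb)\chi_L((\vk+j\vb)\cdot\va)$ is bounded and has total variation $O(1)$. It vanishes unless $\vk$ lies in the set
  \begin{equation}
    \mathcal R=\{\vk\in\Z^d:K/4\leq|\vk|\leq4K,\ \|\vk\cdot\va\|\leq c/L\}
  \end{equation}
  for a suitable constant $c$. By partial summation, the left side of \eqref{eq:resonantsum} is
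  \begin{equation}
    \label{eq:shifted}
    \ll\frac1H\sum_{\vk\in\mathcal R}\max_{H'\leq H}\Big|\sum_{1\leq j\leq H'}\e(F_{\vk}(j))\Big|,\qquad F_{\vk}(z)=r|\vk+z\vb|+z\,\vb\cdot\vx .
  \end{equation}
  Lemma \ref{lemma:count} shows that $\#\mathcal R\ll K^{d+\epsilon}/L$.

  Let $s$ be the least positive integer for which $\lambda=|r|K\eta^s$ is at most $H^{-\frac14}$. Since $H^{4d+2}\leq|r|K\leq2H^{8d+4}$, we have
  \begin{equation}
    3\leq s\leq4d+3,\qquad H^{-\frac52}\leq\lambda\leq H^{-\frac14}.
  \end{equation}
  Let $P_s(\gamma)$ be the $s$th derivative of $z\mapsto(1+2\gamma z+z^2)^{\frac12}$ at $z=0$. This is a polynomial of degree exactly $s$ in $\gamma$. Writing $\gamma(\vk)$ for the cosine of the angle between $\vk$ and $\vb$, we have
  \begin{equation}
    \label{eq:derivative}
    F_{\vk}^{(s)}(z)=r|\vb|^s\,|\vk+z\vb|^{1-s}\,P_s\big(\gamma(\vk+z\vb)\big).
  \end{equation}
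  For $|\vk|\asymp K$, the value $P_s(\gamma(\vk))$ changes by $O(1/H)$ when $\vk$ moves by $O(K/H)$.

  Suppose first that $|P_s(\gamma(\vk))|\geq H^{-\frac14}$. Since $H|\vb|\leq K/H$, we see from \eqref{eq:derivative} that $|F_{\vk}^{(s)}|\asymp\mu$ on $[0,H]$, where $\mu=\lambda|P_s(\gamma(\vk))|$ satisfies $H^{-\frac{11}4}\leq\mu\ll H^{-\frac14}$. For $J\geq4$ we have $\frac{11}{4(2J-2)}<\frac2J$. By \eqref{eq:vdC}, the inner sum in \eqref{eq:shifted} is therefore $\ll H^{1-\kappa_1}$ for some $\kappa_1>0$ depending only on $d$.

  To count the remaining $\vk\in\mathcal R$, we tile $\R^d$ by cubes of side $K/H$. Every cube containing such a $\vk$ lies in the region where $|\vk|\leq5K$ and $|P_s(\gamma(\vk))|\leq2H^{-\frac14}$. The zeros of the trigonometric polynomial $P_s(\cos\varphi)$ have order at most $2s$, so this region has volume $\ll K^dH^{-\frac1{8s}}$. The number of cubes is thus $\ll H^{d-\frac1{8s}}$. Since $(K/H)^d\geq L$, lemma \ref{lemma:count} shows that each of them contains $\ll(K/H)^{d+\epsilon}/L$ points of $\mathcal R$. For these points we bound the inner sum trivially. Altogether \eqref{eq:shifted} is
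  \begin{equation}
    \ll\frac{K^{d+\epsilon}}L\big(H^{-\kappa_1}+H^{-\frac1{8s}}\big),
  \end{equation}
  and \eqref{eq:resonantsum} follows on taking $\epsilon$ small enough.
\end{proof}

\subsection{The fourth moment}

For $\vm\in\Z^3\setminus\{\vo\}$, let $\mathcal N(\vm)$ be the number of non-zero $\vc\in\Z^3$ with $\vc\cdot\vm=0$ and $|\vc|\leq4K$.

\begin{lemma}
  \label{lemma:orthogonal}
  For $M\geq1$ we have
  \begin{equation}
    \sum_{0<|\vm|\leq M}\mathcal N(\vm)^d\ll MK^{2d}\log2M+M^2K^d\log2K .
  \end{equation}
\end{lemma}

\begin{proof}
  The integer vectors orthogonal to $\vm$ form a lattice of rank two and covolume $|\vm^*|$, where $\vm^*$ is the primitive vector in the direction of $\vm$. Let $\vc(\vm)$ be a shortest non-zero vector of this lattice. It is primitive, and $|\vc(\vm)|\ll M^{\frac12}$ by Minkowski's theorem. We have $\mathcal N(\vm)=0$ unless $|\vc(\vm)|\leq4K$, in which case
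  \begin{equation}
    \label{eq:Nbound}
    \mathcal N(\vm)\ll\frac{K^2}{|\vm^*|}+\frac K{|\vc(\vm)|}.
  \end{equation}
  Each $\vm^*$ arises from at most $M/|\vm^*|$ vectors $\vm$. As $d\geq2$, the first term in \eqref{eq:Nbound} contributes
  \begin{equation}
    \ll MK^{2d}\sum_{0<|\vm^*|\leq M}|\vm^*|^{-3}\ll MK^{2d}\log2M .
  \end{equation}
  For primitive $\vc$, the lattice orthogonal to $\vc$ has covolume $|\vc|$ and first minimum at least one, so its second minimum is $\ll|\vc|$. When $|\vc|\ll M$, it therefore has $\ll M^2/|\vc|$ points of length at most $M$. Hence the second term in \eqref{eq:Nbound} contributes
  \begin{equation}
    \ll M^2K^d\sum_{0<|\vc|\leq4K}|\vc|^{-3}\ll M^2K^d\log2K. \qedhere
  \end{equation}
\end{proof}

\begin{proposition}
  \label{proposition:fourth}
  Let $f=f_{r,T,K}$ be as in \eqref{eq:fK}, and let $L\leq K^d$. Then
  \begin{equation}
    \label{eq:fourth}
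    \int_{\T^d}\|G_Lf\|_4^4\,\dd\va\ll\Big(\frac LK+\frac{L^2}{K^2}\Big)\log2K .
  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eq:GLdef} and orthogonality in $\vx$ and $\va$, the left side of \eqref{eq:fourth} equals
  \begin{equation}
    \sum_{n_1,\dots,n_4\in\Z}\ \prod_{i=1}^4\hat\chi(n_i/L)\sum_{\substack{\vk_1+\dots+\vk_4=\vo\\n_1\vk_1+\dots+n_4\vk_4=\vo}}\ \prod_{i=1}^4\hat f(\vk_i).
  \end{equation}
  If all $n_i$ are equal, the inner sum is $\|f\|_4^4$, which is $\ll1/K$ by \eqref{eq:fKnorms}. These terms contribute $O(L/K)$.

  Otherwise $\vm=(n_1-n_4,n_2-n_4,n_3-n_4)$ is non-zero. The $d$ rows of the matrix with columns $\vk_1,\vk_2,\vk_3$ are then orthogonal to $\vm$. For the terms that do not vanish, these rows have length at most $4K$ and are not all zero. By \eqref{eq:decay} the inner sum is thus $\ll K^{-2d-2}\mathcal N(\vm)^d$. For fixed $\vm$, the sum of $\prod_i|\hat\chi(n_i/L)|$ over $n_4$ is $\ll L(1+|\vm|/L)^{-4}$. We apply lemma \ref{lemma:orthogonal} with $M=L,2L,4L,\dots$, and find that these terms contribute
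  \begin{equation}
    \ll LK^{-2d-2}\big(LK^{2d}+L^2K^d\big)\log2KL .
  \end{equation}
  Since $L\leq K^d$, this is $\ll L^2K^{-2}\log2K$.
\end{proof}

\section{Proofs of the theorems}
\label{sec:proofs}

\subsection{Proof of theorem \ref{theorem:main}}

For an integer $j\geq1$ we put $N_j=\exp(j+1)$ and $T=N_j^{\frac12}$, and define
\begin{equation}
  Z_j'(\va)=\sum_{L\leq8N_j}\int_{0\leq t\leq L^{1/d}}M_L(t,\va)\,\frac{\dd t}{1+t},\qquad
  Z_j''(\va)=\sum_{L\leq8N_j}\int_{L^{1/d}\leq t\leq T}M_L(t,\va)\,\frac{\dd t}{1+t}.
\end{equation}
We claim that for $\exp(j)\leq N<N_j$ and every $\va$,
\begin{equation}
  \label{eq:DZ}
  ND_N(\va)\ll N^{\frac12}+Z_j'(\va)+Z_j''(\va).
\end{equation}

Let $0<r\leq\frac12$ and $I=[-r^2,r^2]$. Selberg's construction, see \cite{Vaaler1985}, provides continuous integrable functions $s^-\leq\one_I\leq s^+$ on $\R$ such that $\hat s^\pm$ is supported in $[-T,T]$ and $\int|s^\pm-\one_I|=1/T$. In particular $\hat s^\pm(t)\ll(1+|t|)^{-1}$, uniformly in $r$. The functions
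\begin{equation}
  f^\pm(\vy)=w(\vy)\,s^\pm(|\vy|^2)=\int_{-T}^T\hat s^\pm(t)\,\phi_t(\vy)\,\dd t
\end{equation}
satisfy $f^-\leq\one_{\cB_r}\leq f^+$ and $\|f^\pm\|_\infty\ll\log2T$. Passing to polar coordinates and using $d\geq2$, we have
\begin{equation}
  \int(f^+-f^-)\ll\int_0^4\big(s^+(\sigma)-s^-(\sigma)\big)\sigma^{\frac d2-1}\,\dd\sigma\ll\frac1T .
\end{equation}
Moreover
\begin{equation}
  \|G_Lf^\pm\|_\infty\ll\int_0^TM_L(t,\va)\,\frac{\dd t}{1+t}.
\end{equation}
These bounds do not depend on $r$, and so \eqref{eq:DZ} follows from \eqref{eq:sandwich} and lemma \ref{lemma:time}.

By \eqref{eq:Msmall} we have
\begin{equation}
  \|Z_j'\|_1\ll\sum_{L\leq8N_j}L^{\frac12}\ll N_j^{\frac12}.
\end{equation}
For each $L$, the range of $t$ in $Z_j''$ is covered by $O(j)$ intervals $[U,2U]$ with $U\geq L^{\frac1d}$. By \eqref{eq:Mlarge} and the Cauchy--Schwarz inequality, each interval contributes a function of $\va$ with $L^2$ norm $O(L^{\frac12})$. Hence $\|Z_j''\|_2\ll jN_j^{\frac12}$. By Markov's inequality, the set of $\va$ with
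\begin{equation}
  Z_j'(\va)+Z_j''(\va)>j\,\psi(j)\,N_j^{\frac12}
\end{equation}
has measure $\ll(j\psi(j))^{-1}+\psi(j)^{-2}$. This is summable over $j$ by \eqref{eq:psi} and the Cauchy--Schwarz inequality. The Borel--Cantelli lemma shows that almost every $\va$ lies in only finitely many of these sets. Since $j\leq\log N$ and $\psi$ is increasing, \eqref{eq:main} follows from \eqref{eq:DZ}. \qed

\subsection{Proof of theorem \ref{theorem:Roth}}

We take $\cC=\cB_1$ in section \ref{sec:space}, and recall the Bessel function asymptotics
\begin{equation}
  \label{eq:Bessel}
  \hat\one_{\cB_r}(\vk)=\frac1\pi\,r^{\frac{d-1}2}|\vk|^{-\frac{d+1}2}\bigg(\cos\Big(2\pi r|\vk|-\frac{(d+1)\pi}4\Big)+O\Big(\frac1{r|\vk|}\Big)\bigg).
\end{equation}
Let $\kappa$ be as in proposition \ref{proposition:vdC}. We claim that for $0\leq r\leq2$, $T\geq1$ and $L\leq K^{d-\frac14}$,
\begin{equation}
  \label{eq:saving}
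  \|G_Lf_{r,T,K}\|_\infty\ll K^{\frac{d-1}2-\kappa}.
\end{equation}
For $r<K^{-\frac12}$ this follows from \eqref{eq:trivial}. Otherwise we insert \eqref{eq:Bessel} in \eqref{eq:GLFourier}. By lemma \ref{lemma:count} the error term contributes $\ll K^{\frac{d-2}2+\epsilon}$. The cosine gives two sums to which proposition \ref{proposition:vdC} applies, with $a(\vk)$ a constant multiple of $(K/|\vk|)^{\frac{d+1}2}\beta(|\vk|/K)\hat\rho(\vk/T)$. This proves \eqref{eq:saving}.

If instead $K^{d-\frac14}<L\leq8N$, then \eqref{eq:trivial} gives the bound $N^{\frac{2(d-1)}{4d-1}+\epsilon}$. We now apply lemma \ref{lemma:space} with $T=N^{\frac2{d+1-2\kappa}}$, for which $N/T=T^{\frac{d-1}2-\kappa}$. After renaming $\epsilon$, we obtain
\begin{equation}
  ND_N(\va)\ll N^\epsilon\Big(N^{1-\frac2{d+1-2\kappa}}+N^{\frac{2(d-1)}{4d-1}}\Big).
\end{equation}
For $d\geq2$ both exponents in the bracket are smaller than $\frac{d-1}{d+1}$, and the theorem follows. \qed

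\subsection{Proof of theorem \ref{theorem:translates}}

We first prove \eqref{eq:translates}. Fix $\epsilon>0$. For $2^{j-1}<N\leq2^j$ we apply lemma \ref{lemma:space} with $r=1$ and $T=2^{\frac{3j}{d+2}}$, so that $N/T\ll N^{\frac{d-1}{d+2}}$. For each $j$ there are $O(j^2)$ choices of the sign, of $K\leq2^{\epsilon j}T$ and of $L\leq2^{j+3}$. We denote the corresponding function $G_Lf_{r^\pm,T,K}$ by $G$.

By proposition \ref{proposition:fourth}, Markov's inequality and the Borel--Cantelli lemma, almost every $\va$ satisfies
\begin{equation}
  \label{eq:L4}
  \|G\|_4^4\leq2^{\epsilon j}\Big(\frac LK+\frac{L^2}{K^2}\Big)
\end{equation}
for all large $j$ and all of these choices with $L\leq K^d$. We may assume that $\va$ is also of Roth type. By \eqref{eq:GLFourier}, the frequencies of $G^2$ satisfy $|\vk|\leq4K$ and $\|\vk\cdot\va\|\leq4/L$. For $L\leq K^d$ there are $\ll K^{d+\epsilon}/L$ of them, by lemma \ref{lemma:count}. The Cauchy--Schwarz inequality, applied to the Fourier series of $G^2$, and \eqref{eq:L4} now give
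\begin{equation}
  \|G\|_\infty^4\ll\frac{K^{d+\epsilon}}L\|G\|_4^4\ll N^{O(\epsilon)}\big(K^{d-1}+LK^{d-2}\big)\ll N^{1+O(\epsilon)}T^{d-2}.
\end{equation}
By the choice of $T$, this says that $\|G\|_\infty\ll N^{\frac{d-1}{d+2}+O(\epsilon)}$. For $L>K^d$, the bound \eqref{eq:trivial} gives $\|G\|_\infty\ll N^{\frac{d-1}{2d}+\epsilon}$, which is at least as strong because $d\geq2$. Letting $\epsilon$ run through a sequence that tends to zero proves \eqref{eq:translates}.

We turn to the lower bounds, and include a proof of \eqref{eq:lower}. Let $\va$ be arbitrary, and fix a large integer $k_0$. By Dirichlet's theorem there is a non-zero $\vk'\in\Z^d$ with $|\vk'|\ll N^{\frac1d}$ and $\|\vk'\cdot\va\|\leq(4k_0N)^{-1}$. Put $\vk=k_0\vk'$, so that $k_0\leq|\vk|\ll N^{\frac1d}$. Recalling \eqref{eq:EN}, we have $|E_N(i\vk\cdot\va)|\geq2N/\pi$ for $i=1,2$. The Fourier coefficient of $S_N\one_\cC$ at $i\vk$ is $\hat\one_\cC(i\vk)E_N(i\vk\cdot\va)$, and hence
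\begin{equation}
  \label{eq:coefficient}
  \sup_{\vx}|S_N(\cC,\va,\vx)|\gg N\max_{i=1,2}|\hat\one_\cC(i\vk)| .
\end{equation}
For $\cC=\cB_r$ we choose $r\in[\frac14,\frac12]$ so that the cosine in \eqref{eq:Bessel} is $\pm1$. This gives \eqref{eq:lower}.

Finally, let $d=2$ and let $\cC$ be a fixed smooth convex body. Denote its support function by $h$, and by $R_\pm$ the radii of curvature at the boundary points with outer normals $\pm\vk/|\vk|$. Stationary phase gives, see \cite{Herz1962},
\begin{equation}
  \hat\one_\cC(\vk)=\frac{|\vk|^{-\frac32}}{2\pi}\Big(R_+^{\frac12}\,\e\big(\tfrac38-h(\vk)\big)+R_-^{\frac12}\,\e\big(h(-\vk)-\tfrac38\big)\Big)+O\big(|\vk|^{-\frac52}\big).
\end{equation}
The bracket has modulus at least $2(R_+R_-)^{\frac14}|\cos(\omega-\frac{3\pi}4)|$, where $\omega=\pi(h(\vk)+h(-\vk))$. Replacing $\vk$ by $2\vk$ doubles $\omega$. The periodic functions $\cos(\omega-\frac{3\pi}4)$ and $\cos(2\omega-\frac{3\pi}4)$ have no common zero, so the larger of their moduli is bounded below. If $k_0$ is large enough in terms of $\cC$, the right side of \eqref{eq:coefficient} is therefore $\gg N|\vk|^{-\frac32}\gg N^{\frac14}$. \qed

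\end{document}
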